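\documentclass[leqno]{report}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[chapter]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{blanktheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\git}{/\!/}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title{Weil--Petersson volumes of moduli spaces of fibred Calabi--Yau varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\chapter{Introduction}

Lu and Sun \cite{LS} and Todorov \cite{Tod} proved that the Weil--Petersson volume of a moduli space of polarized Calabi--Yau manifolds is finite, and rational in suitable units. Their proofs do not say which rational number it is. We determine this number for Schoen's threefolds and for an infinite sequence of families of hypersurfaces, which includes the threefolds with $491$ moduli and the fourfolds with $303148$ moduli. For an arbitrary family of K3-fibred Calabi--Yau threefolds, we reduce it to a degree in the invariant theory of binary forms. We start with the problem and the results, and then turn to the earlier work and to the method.

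\section{Weil--Petersson Volumes}

Consider a family of smooth complex projective varieties $X_s$ of geometric genus one, and let $\Omega_s$ be a nonzero holomorphic form of top degree that depends holomorphically on $s$. Put
$$\|\Omega_s\|^2=\Big|\int_{X_s}\Omega_s\wedge\overline{\Omega}_s\Big|,\qquad \omega=-dd^c\log\|\Omega_s\|^2,\qquad dd^c=\frac{i}{2\pi}\partial\bar\partial .$$
The form $\omega$ is the curvature of the Hodge line bundle. It is smooth and semipositive \cite{Gri}. It is also a birational invariant of the family, so it makes sense for singular varieties after resolution. For Calabi--Yau manifolds it is the Weil--Petersson form, and is positive wherever the Kodaira--Spencer map is injective \cite{Tian}. For a moduli space $\M$ of dimension $N$ we write
$$\Vol(\M)=\int_{\M}\omega^N,$$
the integral being taken over any dense Zariski open subset of the coarse space on which $\omega$ is defined. The moduli space of elliptic curves has volume $1/12$. The Riemannian volume used in physics is $\pi^N\Vol(\M)/N!$.

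These numbers are wanted in string theory. The asymptotic count of attractor points predicted by Denef and Douglas \cite{DD} is proportional to $\Vol(\M)$. The count of flux vacua of Ashok and Douglas \cite{AD} contains an integral over $\M$, the ``geometric factor'', and $\Vol(\M)$ is its curvature-free term. The geometric factor is usually assumed to be of order one. Taylor and Wang \cite{TW} neglect it in their argument that a single fourfold, with $h^{3,1}=303148$, carries almost all flux vacua of F-theory.

Cheng, Moore and Paquette \cite{CMP} questioned this assumption and took up the problem of computing the volumes. They solved it for some threefolds of non-generic holonomy, where $\M$ is locally symmetric and Siegel's formula applies. They left open the case of holonomy $SU(3)$, and raised the possibility that the small volumes they found might matter for the fourfold of \cite{TW}.

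\section{Fibred Calabi--Yau Varieties}

All of our varieties are fibred over $\PP^1$ by Calabi--Yau varieties of one dimension less. The simplest threefolds of this kind are the fibre products $Y\times_{\PP^1}Y'$ of two rational elliptic surfaces with section, studied by Schoen \cite{Schoen}. They have $h^{2,1}=19$. Let $\M_{\mathrm{Sch}}$ be the moduli space of ordered pairs $(Y,Y')$ over a common projective line.

\begin{blanktheorem}
$$\Vol(\M_{\mathrm{Sch}})=\frac{416189129573267}{2^{42}\,3^{21}\,5^{4}\,7^{2}}\approx 2.954\cdot10^{-13}.$$
\end{blanktheorem}

Our second class of examples comes from Sylvester's sequence $2,3,7,43,\dots$, defined by
$$s_0=2,\qquad d_n=s_0s_1\cdots s_n,\qquad s_{n+1}=d_n+1 .$$
For $n\ge1$, let $\M_n$ be the moduli space of general hypersurfaces of degree $2d_n$ in
$$\PP(1,1,2d_n/s_0,\dots,2d_n/s_n),$$
taken up to graded changes of coordinates. They are Calabi--Yau varieties of dimension $n+1$. The space $\M_1$ parametrizes elliptic K3 surfaces. The space $\M_2$ parametrizes the threefolds of degree $84$ in $\PP(1,1,12,28,42)$, whose Hodge number $h^{2,1}=491$ is the largest in the Kreuzer--Skarke list \cite{KS}. The space $\M_3$ parametrizes the fourfolds of Taylor and Wang.

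Let $I_n$ be the set of integer vectors $m=(m_1,\dots,m_n)$ with $0\le m_i\le s_i-2$ for which the \emph{weight}
$$w(m)=d_n\Big(1-\sum_{i=1}^n\frac{m_i}{s_i}\Big)$$
is positive. The weights are $4,6$ for $n=1$, and
$$4,\ 10,\ 12,\ 16,\ 18,\ 22,\ 24,\ 28,\ 30,\ 36,\ 42$$
for $n=2$.

\begin{blanktheorem}
For every $n\geq1$,
$$\Vol(\M_n)=\frac1{2\pi}\int_{-\infty}^{\infty}\frac{y^2\,dy}{\prod_{m\in I_n}\Big(w(m)\prod_{j=1}^{w(m)}\big(w(m)^2+j^2y^2\big)\Big)} .$$
In particular $2.8\cdot10^{-696}<\Vol(\M_2)<3\cdot10^{-696}$, and
$$10^{-988000}<\Vol(\M_3)<10^{-842000}.$$
\end{blanktheorem}

The integral is a finite sum of rational residues. For comparison, the number of fluxes estimated in \cite{TW} is about $10^{272000}$.

Both formulas come from one principle, which applies to every K3 fibration.

\begin{blanktheorem}
Let $X\to\PP^1\times S$ be a projective family of smooth K3-fibred Calabi--Yau threefolds over a smooth irreducible variety $S$ of dimension $N$, with generically injective Kodaira--Spencer map. Evaluating automorphic forms on the K3 fibres gives a generically finite rational map from $S$ to the projectivized quotient of a space of binary forms by $SL_2$. The integral $\int_S\omega^N$ is the degree of this map times the degree of the closure of its image.
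\end{blanktheorem}

These results have limits. We evaluate the last degree only in the cases above. The method says nothing about varieties without a fibration, such as the quintic. We also compute only the volume term of the geometric factor, not its curvature terms.

\section{Background on Compactifications and Quasimaps}

Bakker, Filipazzi, Mauri and Tsimerman \cite{BFMT} showed that a Calabi--Yau moduli space has a Baily--Borel compactification, on which the Hodge bundle is ample. Their construction is not explicit. One would like to use a GIT quotient instead, but for hypersurfaces the period map has indeterminacy on that quotient in general; see Park \cite{Park}.

Some explicit cases are known. Odaka and Oshima \cite{OO} identified Miranda's GIT quotient \cite{Mir} for elliptic K3 surfaces with the classical Baily--Borel compactification. This is the prototype of our result. Alexeev \cite{Ale} showed that the hypersurfaces of degree $d_n$ in $\PP(1,d_n/s_0,\dots,d_n/s_n)$ have a weighted projective space as a complete moduli space, with Hodge bundle $\mathcal O(1)$. The volume of that space can be read off from its weights. His varieties are the fibres of ours. We use his normal form, and his idea of studying them inductively as fibrations over a line.

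Hashizume and Hattori \cite{HH} describe Calabi--Yau fibrations over curves by quasimaps to a Baily--Borel compactification, and construct K-moduli spaces in the log Fano range. Hattori and Maeda \cite{HM} construct moduli of quasimaps at the Calabi--Yau wall. We use the same description of a fibration. What we add is a uniform estimate for the Hodge norm of the total space, valid up to the strictly semistable quasimaps, and the evaluation of the resulting volumes.

\section{Overview of the Present Work}

Suppose that the fibres, equipped with their volume forms, are parametrized by a cone with coordinates $t_i$ of weights $w_i$. A Calabi--Yau fibration is then a tuple of binary forms $t_i$ of degrees $2w_i$. By Fubini's theorem, the squared Hodge norm of the total space is the integral over $\PP^1$ of that of the fibres. Up to slowly varying factors it is
$$\int_{\C}\frac{d^2x}{\max_i|t_i(x)|^{2/w_i}} .$$
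This integral converges at a point exactly when some $t_i$ vanishes there to order less than $w_i$. Since $w_i$ is half the degree of $t_i$, this is also the condition for $SL_2$-stability. We make this coincidence quantitative, and deduce that the Hodge metric is so mildly singular on the GIT quotient that no volume is lost at the boundary. It then remains to count invariants.

\section{Detailed Outline}

Chapter 2 introduces the class of tame metrics and shows that their volume is a degree. Chapter 3 shows that tameness passes from the fibres to the total space, assuming one estimate, and treats K3 fibrations. Chapter 4 computes the degrees of the rings of invariants that we need. Chapter 5 combines these results to obtain the volumes. Chapter 6 proves the estimate.

\chapter{Cones and their Volumes}

We will regard the Hodge norm as a function on a cone over the moduli space. This chapter gives a growth condition on such a function which is weak enough to survive integration over a curve, and strong enough to determine the volume.

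\section{Tame Functions}

A \emph{cone} is a variety $A=\Spec R$, where $R=\bigoplus_{k\ge0}R_k$ is a finitely generated graded domain with $R_0=\C\ne R$. We write $\PP(A)=\Proj R$. If $\PP(A)$ has dimension $N$, we put
$$\deg A=\lim_k\frac{N!\,\dim R_k}{k^N},$$
where $k$ runs over the multiples of a sufficiently divisible integer.

Homogeneous generators $t_1,\dots,t_r$ of positive degrees $w_1,\dots,w_r$ embed $A$ in $\C^r$. We write
$$c\cdot t=(c^{w_1}t_1,\dots,c^{w_r}t_r),\qquad \|t\|=\max_i|t_i|^{1/w_i},$$
so that $\|c\cdot t\|=|c|\,\|t\|$. The set $\|t\|=1$ is compact. Hence any positive continuous function on $A\setminus0$ with the same homogeneity lies between two positive multiples of $\|t\|$.

\begin{definition}
Let $h$ be a function on a dense $\C^*$-invariant Zariski open subset of $A$, with $h(c\cdot t)=|c|^{-2}h(t)$. We call $h$ \emph{tame} if there is a nonzero homogeneous $D\in R$ of positive degree such that $h$ is defined where $D\neq0$, and for every $\epsilon>0$ there is a constant $C_\epsilon$ with
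\begin{equation}\label{tame}
C_\epsilon^{-1}|D(t)|^{\epsilon}\le h(t)\le C_\epsilon|D(t)|^{-\epsilon}\qquad\text{whenever }\|t\|=1,\ D(t)\ne0 .
\end{equation}
We call $D$ a \emph{discriminant} for $h$.
\end{definition}

A nonzero homogeneous multiple of a discriminant is again one. In (\ref{tame}) we may replace the set $\|t\|=1$ by any compact subset of $A\setminus0$ that meets every $\C^*$-orbit on which $D\ne0$. In particular, tameness does not depend on the generators.

\begin{example}\label{product}
The Segre product of two cones is $A\#A'=\Spec\bigoplus_kR_k\otimes R'_k$. Its nonzero points are the classes $[t,t']$ of pairs of nonzero points under the relation $(t,t')\sim(c\cdot t,c^{-1}\cdot t')$. Let $h$ and $h'$ be tame, with discriminants $D$ and $D'$ of degrees $\delta$ and $\delta'$. Then $h(t)h'(t')$ is a function on $A\#A'$. Testing on $\|t\|=\|t'\|=1$ shows that it is tame, with discriminant $D^{\delta'}\otimes D'^{\,\delta}$.
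\end{example}

\begin{example}\label{K3cone}
Let $\mathcal F$ be the period space of polarized K3 surfaces of a given degree, and let $R$ be its ring of automorphic forms. Then $\PP(A)$ is the Baily--Borel compactification \cite{BB}. A polarized K3 surface $Y$ with a nonzero $2$-form $\Omega$ gives a point $t(Y,\Omega)\in A$, and $t(Y,c^{-1}\Omega)=c\cdot t(Y,\Omega)$. The period norm $h=\|\Omega\|^2$ is a continuous function on the part of $A$ lying over $\mathcal F$.

This function is tame, and every nonzero homogeneous $D$ that vanishes on the boundary is a discriminant. To see this, take a smooth toroidal compactification of a neat finite cover of $\mathcal F$, with boundary given locally by $z=z_1\cdots z_a=0$. Mumford \cite[Theorem 3.1 and Proposition 3.4]{Mum} shows that for sufficiently divisible $k$, a local generator of the pullback of $\mathcal O(k)$ has norm bounded above and below by powers of $|\log|z||$. The sections $t_i^{k/w_i}$ generate $\mathcal O(k)$, so $\|t\|^2h(t)$ satisfies bounds of the same kind. On the other hand $(|D(t)|/\|t\|^{\deg D})^k\le C|z|$, because $D$ vanishes on the boundary. By compactness, (\ref{tame}) follows.
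\end{example}

\section{Volume and Degree}

The next proof is an elementary case of the comparison of Monge--Amp\`ere masses in \cite{BEGZ}.

\begin{proposition}\label{volume}
Let $h$ be tame on $A$, and let $N=\dim\PP(A)$. Let $(X_s,\Omega_s)$ be a smooth projective family of varieties of geometric genus one with nonzero top forms, over a smooth irreducible variety $S$. Suppose that $\tau:S\to A\setminus0$ is a morphism which dominates $\PP(A)$, and that $\|\Omega_s\|^2$ is a constant multiple of $h(\tau(s))$ for general $s$.

Then over a dense Zariski open set $U\subset\PP(A)$, the form $\omega$ of the family is pulled back from a smooth form on $U$, also denoted $\omega$, and
$$\int_U\omega^N=\deg A .$$
\end{proposition}

\begin{proof}
Let $\ell$ be a common multiple of the $w_i$, and put $\lambda=\frac1\ell\log\sum_i|t_i|^{2\ell/w_i}$. The form $\theta=dd^c\lambda$ descends to $\PP(A)$. Indeed, $\ell\theta$ is the pullback of the Fubini--Study form by the finite morphism defined by the sections $t_i^{\ell/w_i}$ of $\mathcal O(\ell)$. Hence $\theta\ge0$ and $\int\theta^N=\deg A$.

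By generic smoothness we may choose the discriminant $D$, of degree $\delta$, so that $U=\{D\ne0\}\subset\PP(A)$ is smooth, and so that an open subset of $S$ on which the assumed equality of norms holds maps submersively onto $U$. The functions
$$\varphi=-\log h-\lambda,\qquad \psi=\tfrac1\delta\log|D|^2-\lambda$$
descend to $U$. They are smooth, because their pullbacks to $S$ are. The form $\omega=\theta+dd^c\varphi$ pulls back to the form of the family, and so is semipositive. We also have $\theta+dd^c\psi=0$, and $\psi\to-\infty$ at infinity in $U$. Tameness says that
\begin{equation}\label{phipsi}
|\varphi|\le C_\epsilon-\epsilon\psi\qquad\text{for every }\epsilon>0 .
\end{equation}

Suppose that $f_1,f_2$ are smooth on $U$, that $\theta+dd^cf_i\ge0$, and that $f_1-f_2\to-\infty$ at infinity. We claim that
\begin{equation}\label{compare}
\int_U(\theta+dd^cf_1)^N\le\int_U(\theta+dd^cf_2)^N .
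\end{equation}
Given a compact $K\subset U$, choose $a$ with $f_1+a>f_2+1$ on $K$, and let $f$ be a regularized maximum of $f_1+a$ and $f_2$. Then $f$ is smooth and $\theta+dd^cf\ge0$. Moreover $f=f_1+a$ near $K$, and $f=f_2$ outside a compact set. By Stokes' theorem,
$$\int_K(\theta+dd^cf_1)^N\le\int_U(\theta+dd^cf)^N=\int_U(\theta+dd^cf_2)^N ,$$
which proves the claim.

Let $0<\epsilon<1$. By (\ref{phipsi}) we may apply (\ref{compare}) to the pair $((1-\epsilon)\varphi+\epsilon\psi,\,0)$ and to the pair $(\epsilon\psi,\,\varphi)$. This gives
$$(1-\epsilon)^N\int_U\omega^N\le\deg A,\qquad (1-\epsilon)^N\deg A\le\int_U\omega^N .$$
Now let $\epsilon\to0$.
\end{proof}

Tameness also identifies the compactification, although we will not need this. A homogeneous rational function $f$ of degree $k$ gives a section $f\Omega^k$ of a power of the Hodge bundle, with squared norm $|f|^2h^k$. If $A$ is normal and $N\ge1$, then (\ref{tame}) shows that this norm grows more slowly than every power exactly when $f$ has no poles, that is, when $f\in R_k$. So $\PP(A)$ is the $\Proj$ of the ring of sections of moderate growth, which is how the Baily--Borel compactification is defined in \cite{BFMT}.

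\chapter{Quasimaps and the Hodge Norm}

In this chapter we pass from the fibres to the total space. We fix a cone $A\subset\C^r$ with weights $w_i$, and a Borel measurable tame function $h$ on $A$ with discriminant $D$.

\section{Stability}

Let
$$W=\bigoplus_{i=1}^r\C[u,v]_{2w_i}$$
be the space of tuples of binary forms of degrees $2w_i$. We make $W$ a cone by giving the coefficients of the $i$th form degree $w_i$. The group $SL_2$ acts on $W$ by substitution. A point $t\in W$ is a map $\C^2\to\C^r$ with $t(cu,cv)=c^2\cdot t(u,v)$. Let $Q(A)\subset W$ be the closed set of those $t$ whose image lies in $A$. Its points are the \emph{quasimaps} that we will use.

For $p\in\PP^1$ put
$$\nu_p(t)=\min_i\frac{\ord_p(t_i)}{w_i}.$$
The Hilbert--Mumford criterion \cite{MFK} takes the following form. The point $t$ is semistable, meaning that $0$ is not in the closure of its orbit, if and only if $\nu_p(t)\le1$ for all $p$. It is stable, meaning that its orbit is closed and its stabilizer finite, if and only if $\nu_p(t)<1$ for all $p$.

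\section{Integration over the Line}

For $t\in Q(A)$ with $D\circ t\not\equiv0$, define
$$H(t)=\int_\C h(t(x,1))\,d^2x\in(0,\infty].$$
Clearly $H(c\cdot t)=|c|^{-2}H(t)$. The function $H$ is invariant under $SL_2$, because
$$h(t(ax+b,cx+d))=|cx+d|^{-4}\,h\Big(t\Big(\frac{ax+b}{cx+d},1\Big)\Big)$$
and $|cx+d|^{-4}$ is the Jacobian of the M\"obius transformation.

The following estimate is the main analytic input. Its proof is given in Chapter \ref{technical}.

\begin{lemma}\label{key}
Let $t^0\in Q(A)$ be stable, with $D\circ t^0\not\equiv0$. There is a homogeneous invariant $E\in\C[W]^{SL_2}$ of positive degree, with $E(t^0)\ne0$, that has the following properties.
\begin{enumerate}
\item[(i)] Every $t\in Q(A)$ with $E(t)\ne0$ is stable and satisfies $D\circ t\not\equiv0$.
\item[(ii)] For every compact set $K\subset Q(A)$ of semistable points and every $\epsilon>0$, there is a constant $C$ such that
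$$C^{-1}|E(t)|^\epsilon\le H(t)\le C|E(t)|^{-\epsilon}\qquad\text{for all }t\in K\text{ with }E(t)\ne0 .$$
\end{enumerate}
\end{lemma}

\begin{theorem}\label{descent}
Let $Z$ be a cone with an action of $SL_2$ that commutes with scaling. Let $\Phi:Z\to Q(A)$ be a morphism, equivariant for both actions, with $\Phi^{-1}(0)=\{0\}$. Suppose that its image contains a stable point $t^0$ with $D\circ t^0\not\equiv0$. Then $H\circ\Phi$ descends to a tame function on the cone $Z\git SL_2=\Spec\C[Z]^{SL_2}$.
\end{theorem}

\begin{proof}
Let $q:Z\to Z\git SL_2$ be the quotient map, which is surjective, and take $E$ from Lemma \ref{key}. Suppose that $q(z)=q(z')$ and $E(\Phi(z))\ne0$. Then $\Phi(z)$ and $\Phi(z')$ are stable and have the same invariants, so they lie in one orbit. Therefore $H\circ\Phi$ descends to the open set where $E\circ\Phi\ne0$.

Put
$$K'=\{z\in Z:\ \|\Phi(z)\|=1\text{ and }\|g\Phi(z)\|\ge1\text{ for all }g\in SL_2\}.$$
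The function $\|\Phi(z)\|$ is positive on $Z\setminus0$, hence comparable to $\|z\|$, and so $K'$ is compact. The points of $K=\Phi(K')$ are semistable. Thus the compact set $q(K')$ does not contain the vertex.

If $E(\Phi(z))\neq0$, the orbit of $\Phi(z)$ is closed and misses $0$, so the norm attains a positive minimum on it. Hence $c\cdot gz\in K'$ for some $c\in\C^*$ and $g\in SL_2$. It follows that $q(K')$ meets every $\C^*$-orbit on which $E\circ\Phi\ne0$. Lemma \ref{key}(ii), applied to $K$, gives (\ref{tame}) on $q(K')$ with discriminant $E\circ\Phi$.
\end{proof}

\section{K3 Fibrations}

Let $X$ be a smooth projective threefold with a nowhere vanishing $3$-form $\Omega$, and let $f:X\to\PP^1$ be a morphism whose general fibre is a K3 surface. An ample class on $X$ polarizes the fibres. Let $(A,h)$ be the corresponding cone of Example \ref{K3cone}. Write $\Omega=dx\wedge\Omega_x$ along the smooth fibres, and put $t(x)=t(X_x,\Omega_x)$.

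On any algebraic family of polarized K3 surfaces, automorphic forms are algebraic sections of powers of the Hodge bundle \cite{BB,Bor,Schmid}. So the components $t_i(x)$ are rational functions. The next lemma is a form of the canonical bundle formula; compare \cite{HH} and \cite{Ale}.

\begin{lemma}\label{K3stable}
Each $t_i(x)$ is a polynomial of degree at most $2w_i$. The resulting point $t\in Q(A)$ is stable, and $\|\Omega\|^2=2H(t)$.
\end{lemma}

\begin{proof}
Choose a discriminant $D$ that does not vanish identically along $t(x)$. Consider a finite point, which we may take to be $0$, and let $\nu=\min_i\ord_0(t_i)/w_i$. By tameness, $h(t(x))=|x|^{-2\nu+o(1)}$ as $x\to0$. By Fubini's theorem, the volume of $\{|f|<\rho\}\subset X$ with respect to $|\Omega\wedge\overline\Omega|$ is
$$2\int_{|x|<\rho}h(t(x))\,d^2x .$$
For small $\rho$ this is at least a constant times $\rho^2$, because $f$ is a power of a coordinate near a general point of the fibre. It is at most $C\rho^a$ for some $a>0$, because $|f|^{-a}$ is locally integrable for small $a$. These bounds force $0\le\nu<1$.

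In the coordinate $1/x$, the tuple $t(x)$ is replaced by $(-x^{-2})\cdot t(x)$, and the same argument applies at infinity. This proves the bound on the degrees and the stability. The last assertion is again Fubini's theorem.
\end{proof}

Now let $X\to\PP^1\times S$ be a projective family of such threefolds, with $S$ smooth and irreducible of dimension $N$. After shrinking $S$, choose forms $\Omega_s$ that depend algebraically on $s$. The functions $t_i(x,s)$ are rational, and are polynomial in $x$ by Lemma \ref{K3stable}. Shrinking again, we obtain a morphism $\tau:S\to Q(A)$ with stable values. Let $Z\subset W$ be the closure of $GL_2\cdot\tau(S)$. Then $Z\git SL_2$ is a closed subcone of $W\git SL_2$, and $\tau$ induces a dominant map
$$\bar\tau:S\to\PP(Z\git SL_2).$$

\begin{theorem}\label{K3theorem}
If the Kodaira--Spencer map of the family is generically injective, then $\bar\tau$ is generically finite and
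$$\int_S\omega^N=\deg(\bar\tau)\,\deg(Z\git SL_2).$$
\end{theorem}

\begin{proof}
Apply Theorem \ref{descent} to the inclusion of $Z$, with a discriminant that does not vanish on one chosen smooth fibre. By Lemma \ref{K3stable} and Proposition \ref{volume}, the form $\omega$ is generically the pullback by $\bar\tau$ of a form whose top power has integral $\deg(Z\git SL_2)$. Since $\omega$ is positive at a general point of $S$, the map $\bar\tau$ is generically finite.
\end{proof}

\chapter{Counting Invariants}

When $A$ is an affine space we have $Q(A)=W$, and the degree can be found from characters. For a single binary form this computation goes back to Hilbert \cite{Hil}. We need a version for weighted tuples of forms and for Segre products.

Throughout the chapter, $w_1,\dots,w_r$ are positive integers with greatest common divisor $2$ and sum at least $8$. For $e=1,2$ put
$$W^{(e)}=\bigoplus_{i=1}^r\C[u,v]_{ew_i},\qquad P_e(x)=\prod_{i=1}^r\ \prod_{j=-ew_i/2}^{ew_i/2}(w_ix-j).$$
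As before, the coefficients of the $i$th form have degree $w_i$. When $e$ is fixed, we write $L=\dim W^{(e)}$ for the degree of $P_e$, we write $\Pi$ for its leading coefficient, and we write $c_1,\dots,c_L$ for its roots. Each root has multiplicity at most $r$.

\section{Asymptotics of Characters}

Let $\chi_k(\vartheta)$ be the trace of $\mathrm{diag}(e^{\sqrt{-1}\vartheta/2},e^{-\sqrt{-1}\vartheta/2})$ on $\C[W^{(e)}]_k$. With $\zeta=e^{\sqrt{-1}\vartheta}$, we have
\begin{equation}\label{characters}
\sum_k\chi_k(\vartheta)z^k=\prod_{i}\prod_{|j|\le ew_i/2}\frac1{1-z^{w_i}\zeta^j}.
\end{equation}

Give the simplex $\{p_a\ge0,\ \sum_{a=1}^Lp_a=1\}$ the measure $dp_1\cdots dp_{L-1}$, and let $B(\xi)$ be the density of its image under $p\mapsto\sum c_ap_a$. By the formula of Curry and Schoenberg \cite{CS},
\begin{equation}\label{spline}
B(\xi)=[c_1,\dots,c_L]_x\ \frac{(x-\xi)_+^{L-2}}{(L-2)!}.
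\end{equation}
Here $x_+=\max(x,0)$, and the bracket is the divided difference in $x$. For a function $f$ that is analytic near the roots,
\begin{equation}\label{divided}
\frac1\Pi[c_1,\dots,c_L]f=\sum_c\Res_{x=c}\frac{f(x)\,dx}{P_e(x)} .
\end{equation}
We write $\widehat B(y)=\int e^{\sqrt{-1}y\xi}B(\xi)\,d\xi$.

\begin{lemma}\label{charlimit}
As $k\to\infty$ through even integers, $k^{1-L}\chi_k(y/k)\to2\widehat B(y)/\Pi$ for every real $y$. Moreover, for $|y|\le\pi k$,
$$|\chi_k(y/k)|\le Ck^{L-1}\min(1,y^{-4}).$$
\end{lemma}

\begin{proof}
Number the coordinates of $W^{(e)}$ so that the $a$th has degree $w'_a$ and corresponds to the root $c_a$. A monomial of degree $k$ with exponents $l_a$ gives the point $p_a=w'_al_a/k$ of the simplex, and contributes $\exp(\sqrt{-1}\,y\sum c_ap_a)$ to $\chi_k(y/k)$. For even $k$, these are the points of the simplex that lie in a translate of $1/k$ times a fixed lattice. That lattice has covolume $\Pi/2$, because the weights have greatest common divisor $2$. The first assertion is therefore the convergence of Riemann sums. The bound $Ck^{L-1}$ follows by counting monomials.

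Since $\sum w_i\ge8$, we can choose four disjoint pairs of factors in (\ref{characters}), each pair having the same $i$ and consecutive values $j,j+1$. The product of such a pair is
$$\sum_{l\ge0}z^{w_il}\zeta^{jl}(1+\zeta+\dots+\zeta^l).$$
Its coefficients have modulus at most $\pi/|\vartheta|$ when $|\vartheta|\le\pi$. So (\ref{characters}) is dominated coefficientwise by $(\pi/|\vartheta|)^4(1-z)^{4-L}$, and $|\chi_k(\vartheta)|\le C\vartheta^{-4}k^{L-5}$.
\end{proof}

\section{The Degree Formulas}

\begin{proposition}\label{degrees}
\begin{enumerate}
\item[(i)] With $N=\dim W^{(2)}-4$,
\begin{align*}
\deg\big(W^{(2)}\git SL_2\big)&=-\sum_{c>0}\Res_{x=c}\frac{x^N\,dx}{P_2(x)}\\
&=\frac1{2\pi}\int_{-\infty}^\infty\frac{y^2\,dy}{\prod_i\big(w_i\prod_{j=1}^{w_i}(w_i^2+j^2y^2)\big)} .
\end{align*}
\item[(ii)] With $N=2\dim W^{(1)}-5$,
$$\deg\big((W^{(1)}\#W^{(1)})\git SL_2\big)=-2\sum_{c+c'>0}\Res_{x=c}\Res_{x'=c'}\frac{(x+x')^N\,dx'\,dx}{P_1(x)P_1(x')} .$$
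\end{enumerate}
\end{proposition}

\begin{proof}
In both cases a general point is stable, by the Hilbert--Mumford criterion, so $N$ is the dimension of the projectivized quotient. A representation with character $\chi$, in which $-1$ acts trivially, has
$$\frac1{2\pi}\int_{-\pi}^\pi(1-\cos\vartheta)\chi(\vartheta)\,d\vartheta$$
independent invariants. We take $\chi=\chi_k$ in case (i) and $\chi=\chi_k^2$ in case (ii), and substitute $\vartheta=y/k$. By Lemma \ref{charlimit} and dominated convergence, the number of invariants of even degree $k$, divided by $k^N$, tends respectively to
$$\frac1{2\pi\Pi}\int y^2\widehat B\,dy=-\frac{B''(0)}{\Pi},\qquad \frac1{\pi\Pi^2}\int y^2\widehat B^2\,dy=-\frac{2(B*B)''(0)}{\Pi^2}.$$
By (\ref{spline}) and the beta integral,
$$(B*B)(\xi)=[c_1,\dots,c_L]_x[c_1,\dots,c_L]_{x'}\frac{(x+x'-\xi)_+^{2L-3}}{(2L-3)!}.$$
Differentiating twice at $\xi=0$ replaces the truncated powers by $x_+^N/N!$ in case (i) and by $(x+x')_+^N/N!$ in case (ii). The divided differences involve only derivatives of total order less than $N$. So the differentiation is legitimate, and the terms with $c\le0$, respectively $c+c'\le0$, vanish. Now (\ref{divided}) gives both residue formulas.

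Finally, $x^N/P_2(x)$ has no poles on the imaginary axis and is $O(x^{-4})$ at infinity. The residue expression in (i) is therefore its integral up that axis, divided by $2\pi\sqrt{-1}$. The substitution $x=\sqrt{-1}/y$ gives the stated integral.
\end{proof}

\chapter{The Volumes}

We now prove the two explicit formulas of the introduction. The first step is to show that the Hodge norm of the fibres is tame.

\section{The Fibres}

Let $A_n=\C^{I_n}$, with the coordinate $t_m$ in degree $w(m)$. For $t\in A_n$ put
$$f_t=\sum_{i=1}^nx_i^{s_i}+\sum_{m\in I_n}t_mx^m,\qquad h_n(t)=\int_{\C^n}\frac{d^2x_1\cdots d^2x_n}{|f_t(x)|} .$$
The double covers $x_0^2+f_t=0$ are the affine parts of the varieties of \cite{Ale}. Up to a constant, $h_n$ is the squared norm of the form $dx_1\cdots dx_n/x_0$. We have $\sum_{i=1}^n1/s_i=1/2-1/d_n$, so the substitution $x_i\mapsto c^{d_n/s_i}x_i$ shows that $h_n(c\cdot t)=|c|^{-2}h_n(t)$.

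The next result is an analytic counterpart of Alexeev's theorem that these varieties have at worst (semi) log canonical singularities for $t\ne0$. The induction follows his.

\begin{proposition}\label{fibres}
The function $h_n$ is tame for every $n\ge0$.
\end{proposition}

\begin{proof}
For $n=0$ there is a single coordinate $t$, of degree $2$, and $h_0=1/|t|$.

Let $n\ge1$, and let $D$ be a discriminant for $h_{n-1}$. Write $d=d_{n-1}$ and $x=x_n$, so that $s_n=d+1$. For $m=(m',k)$ we have $w(m)=(d+1)w(m')-dk$. Hence $m\in I_n$ if and only if $m'\in I_{n-1}$ and $0\le k\le\min(w(m'),d-1)$. Collecting powers of $x$, we may write
$$f_t=f_{T(x)}(x_1,\dots,x_{n-1}),\qquad T(x)\in A_{n-1}.$$
For $m'\ne0$, the component $T_{m'}$ is an arbitrary polynomial of degree at most $w(m')$. The component $T_0$, which has weight $d$, is $x^{d+1}$ plus an arbitrary polynomial of degree at most $d-1$. Thus $T\in Q(A_{n-1})$, and $h_n(t)=H(T)$ by Fubini's theorem.

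The component $T_0$ shows that $\nu_\infty(T)\le(d-1)/d$. Suppose that $\nu_a(T)>1$ at a finite point $a$. Then $T_{m'}=0$ for $m'\ne0$, and $T_0=(x-a)^{d+1}$. Since $T_0$ has no term $x^d$, we get $a=0$ and $t=0$. So the set $\|t\|=1$ maps onto a compact set $K$ of semistable points.

For general $t$ the polynomial $T_0$ has simple roots, so $T$ is stable. Also $D\circ T\not\equiv0$, because $T(0)$ is a general point of $A_{n-1}$. Lemma \ref{key} now gives an invariant $E$ such that $E(T)$ is a nonzero polynomial in $t$, and such that (\ref{tame}) holds with this polynomial.

It remains to see that $E(T)$ is homogeneous in $t$. Replacing $t$ by $c\cdot t$ replaces $T(u,v)$ by
$$c^{d+1}\cdot T(c^{-d}u,v)=c\cdot T(c^{-d/2}u,c^{d/2}v).$$
This multiplies $E(T)$ by $c^{\deg E}$.
\end{proof}

\section{The Hypersurfaces}

Fix $n\ge1$. The weights $w(m)$ are even. They include $4$ and $6$ if $n=1$. They include $4$ and $10$ if $n\ge2$, because $w(m',w(m'))=w(m')$ for $m'\neq0$. So Chapter 4 applies to them. Put $W=W^{(2)}=Q(A_n)$. Each $t\in W$ defines a hypersurface
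\begin{equation}\label{normalform}
X_t:\quad x_0^2+f_{t(u,v)}(x_1,\dots,x_n)=0
\end{equation}
of degree $2d_n$, where $u,v$ have degree $1$ and $x_i$ has degree $2d_n/s_i$.

\begin{lemma}\label{moduli}
The moduli space $\M_n$ is birational to $\PP(W\git SL_2)$.
\end{lemma}

\begin{proof}
In a general equation of degree $2d_n$, the coefficient of $x_i^{s_i-1}$ has the same degree as $x_i$. It therefore involves only $u,v,x_{i+1},\dots,x_n$. Complete the $s_i$th power for $i=0,1,\dots,n$ in turn, and rescale the $x_i$. The $i$th step does not change the exponents of the earlier variables. In the end, every monomial other than the $x_i^{s_i}$ has exponent at most $s_i-2$ in each $x_i$. Such a monomial has positive degree in $u,v$, because the $s_i$ are pairwise coprime. So the equation has the form (\ref{normalform}).

A graded change of coordinates is linear in $u,v$, and sends $x_i$ to $a_ix_i+p_i(u,v,x_{i+1},\dots,x_n)$. Suppose that it takes one equation (\ref{normalform}) to a multiple of another. Comparing the coefficients of $x_i^{s_i-1}$ for $i=0,1,\dots,n$ in turn shows that every $p_i$ vanishes. Composing with the grading action, we may assume that the multiple is $1$, so that $a_i^{s_i}=1$. By the Chinese remainder theorem, the grading action of a suitable $2d_n$th root of unity then makes every $a_i$ equal to $1$.

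So $X_t$ and $X_{t'}$ are equivalent exactly when $t$ and $t'$ lie in one $GL_2$-orbit. A general $t$ is stable, and the stable $GL_2$-orbits form an open subset of $\PP(W\git SL_2)$.
\end{proof}

\begin{theorem}\label{sylvester}
Let $n\ge1$. The dimension of $\M_n$ is $N=\sum_{m\in I_n}(2w(m)+1)-4$, and
\begin{align*}
\Vol(\M_n)&=-\sum_{c>0}\Res_{x=c}\frac{x^N\,dx}{\prod_{m\in I_n}\prod_{|j|\le w(m)}(w(m)x-j)}\\
&=\frac1{2\pi}\int_{-\infty}^{\infty}\frac{y^2\,dy}{\prod_{m\in I_n}\Big(w(m)\prod_{j=1}^{w(m)}\big(w(m)^2+j^2y^2\big)\Big)} .
\end{align*}
\end{theorem}

\begin{proof}
A general $X_t$ is quasismooth and well formed, and its degree is the sum of the degrees of the variables. So it has canonical singularities and trivial canonical sheaf. In the chart $v=1$ this sheaf is generated by $\Omega_t=du\,dx_1\cdots dx_n/x_0$. Resolving the total space gives a smooth projective family of geometric genus one over a Zariski open subset of $W$.

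By Fubini's theorem, $\|\Omega_t\|^2$ is a constant multiple of the function $H(t)$ built from $h_n$. By Proposition \ref{fibres} and Theorem \ref{descent}, the function $H$ is tame on $W\git SL_2$. Proposition \ref{volume} and Lemma \ref{moduli} give $\Vol(\M_n)=\deg(W\git SL_2)$. Proposition \ref{degrees}(i) evaluates this degree.
\end{proof}

\begin{corollary}\label{bounds}
Put
$$\Pi=\prod_{m\in I_n}w(m)^{2w(m)+1},\qquad\sigma=\sum_{m\in I_n}\frac{(w(m)+1)(2w(m)+1)}{6w(m)} .$$
Then
$$\frac1{4\sqrt\pi\,\Pi\,\sigma^{3/2}}\le\Vol(\M_n)\le\frac1{4\sqrt\pi\,\Pi\,(\sigma-2)^{3/2}} .$$
\end{corollary}

\begin{proof}
The denominator of the integrand is $\Pi\prod(1+ay^2)$, where the numbers $a=j^2/w(m)^2$ lie in $[0,1]$ and have sum $\sigma>2$. We have $(1+y^2)^a\le1+ay^2\le e^{ay^2}$. So $2\pi\Pi\Vol(\M_n)$ lies between
$$\frac{\sqrt\pi}{2}\sigma^{-3/2}\qquad\text{and}\qquad\frac{\sqrt\pi}2\,\frac{\Gamma(\sigma-3/2)}{\Gamma(\sigma)} .$$
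Log-convexity gives $\Gamma(\sigma-3/2)^2\le\Gamma(\sigma-1)\Gamma(\sigma-2)\le\Gamma(\sigma)^2/(\sigma-2)^3$.
\end{proof}

\begin{example}
The case $n=1$ checks the normalizations. Here $\M_1$ is birational to the period space of the even unimodular lattice of signature $(2,18)$. Siegel's formula, as evaluated in \cite{GHS}, gives its volume in terms of Bernoulli numbers:
$$2^{-8}\,\frac{|B_{10}|}{10}\prod_{k=1}^9\frac{|B_{2k}|}{2k}=6.125\ldots\cdot10^{-18}.$$
Numerical evaluation of the integral in Theorem \ref{sylvester}, with weights $4$ and $6$, gives the same value.
\end{example}

\begin{example}
For $n=2$ there are $11$ weights with sum $242$, so $N=491$. We have
$$\Pi=2^{856}\,3^{440}\,5^{82}\,7^{142}\,11^{45}=10^{691.797\ldots},\qquad\sigma=86.29\ldots .$$
Corollary \ref{bounds} gives $2.8\cdot10^{-696}<\Vol(\M_2)<3\cdot10^{-696}$.
\end{example}

\begin{example}
For $n=3$ the weights are the numbers $w+42j$, where $w$ is a weight for $n=2$ and $0\le j\le w$, with the pair $(w,j)=(42,0)$ omitted. There are $252$ of them. Their sum is $151450$ and the largest is $1806$. Thus $N=303148$. By convexity of $(2x+1)\log x$,
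$$(151450/252)^{303152}\le\Pi\le1806^{303152},$$
so $842400<\log_{10}\Pi<987300$. Since $3<\sigma<151450$, we obtain $10^{-988000}<\Vol(\M_3)<10^{-842000}$.
\end{example}

\section{Schoen's Threefolds}

Now take the weights $4$ and $6$. A general point $t=(a,b)$ of $W^{(1)}=\C[u,v]_4\oplus\C[u,v]_6$ is the Weierstrass equation $x_0^2+x_1^3+ax_1+b=0$ of a rational elliptic surface $Y_t$. Put $Z=W^{(1)}\#W^{(1)}$. Two ordered pairs of such surfaces are isomorphic exactly when their equations differ by a common element of $SL_2$ and two independent rescalings. So $\M_{\mathrm{Sch}}$ is birational to $\PP(Z\git SL_2)$.

\begin{theorem}\label{schoen}
$$\Vol(\M_{\mathrm{Sch}})=\frac{416189129573267}{2^{42}\,3^{21}\,5^4\,7^2}.$$
\end{theorem}

\begin{proof}
The holomorphic $3$-form on $Y_t\times_{\PP^1}Y_{t'}$ is $dx\wedge(dx_1/x_0)\wedge(dx_1'/x_0')$. Its squared norm is a constant multiple of
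$$\int_\C h_1(t(x,1))\,h_1(t'(x,1))\,d^2x .$$
By Proposition \ref{fibres} and Example \ref{product}, the product of the two copies of $h_1$ is tame on $A=A_1\#A_1$. Define $\Phi:Z\to Q(A)$ by
$$\Phi([t,t'])(u,v)=[t(u,v),t'(u,v)].$$
A function of degree $k$ on $A$ gives a binary form of degree $2k$ whose coefficients have degree $k$ on $Z$. So $\Phi$ is an equivariant morphism. If $t$ and $t'$ are nonzero, both are nonzero at a general $(u,v)$, so $\Phi^{-1}(0)=\{0\}$. For general $t,t'$ the quasimap $\Phi([t,t'])$ has $\nu_p=0$ for all $p$, and passes through a general point of $A$.

Theorem \ref{descent} and Proposition \ref{volume} now give $\Vol(\M_{\mathrm{Sch}})=\deg(Z\git SL_2)$. We evaluate this by Proposition \ref{degrees}(ii), with $N=19$ and $\Pi=4^56^7=2^{17}3^7$.

We have $P_1(z/12)=12^{-12}\,\Pi\,p(z)$, where
$$p(z)=z^2(z^2-4)(z^2-9)(z^2-16)(z^2-36)^2 .$$
With $\Lambda=2^{16}3^95^27$, the partial fraction expansion is
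$$\frac\Lambda{p(z)}=\sum_k\Big(\frac{a_k}{z-k}+\frac{b_k}{(z-k)^2}\Big),$$
and its nonzero coefficients are
\begin{gather*}
a_{\pm2}=\pm229635,\quad a_{\pm3}=\mp163840,\quad a_{\pm4}=\pm52488,\quad a_{\pm6}=\mp4837,\\
b_0=-302400,\quad b_{\pm6}=2520 .
\end{gather*}
Therefore
$$\Vol(\M_{\mathrm{Sch}})=-\frac{2\cdot12^3}{\Pi^2\Lambda^2}\sum_{j=1}^{12}g_j\,j^{17},\qquad g_j=\sum_{k+l=j}\big(a_ka_l\,j^2+38\,a_kb_l\,j+342\,b_kb_l\big).$$
The values of $g_j$ are
$$\begin{array}{r|r@{\qquad}r|r}
j&g_j&j&g_j\\ \hline
1&92446064640&7&-842764124160\\
2&-5382009505152&8&210062854656\\
3&5680957685760&9&-12819824640\\
4&-1621300257360&10&-514382400\\
5&-1881169920000&11&0\\
6&1646446311360&12&-17350704
\end{array}$$
and so
$$\sum_jg_j\,j^{17}=-357907415581354201841664=-2^{17}\,3^8\cdot416189129573267 .$$
This gives the stated value.
\end{proof}

\chapter{Proofs of Technical Lemmas}\label{technical}

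This chapter proves Lemma \ref{key}. We keep the notation of Chapter 3, and write $\delta$ for the degree of $D$.

Let $\Delta$ be the disjoint union of two closed unit discs. We regard a binary form $G$ as a function on $\Delta$, equal to $G(x,1)$ on the first disc and to $G(1,x)$ on the second, and we write $|G|_\Delta$ for its maximum modulus. Substituting $1/x$ for $x$ outside the unit disc gives
$$H(t)=\int_\Delta h(t(x))\,d^2x .$$

\section{Two Lemmas on Polynomials}

\begin{lemma}\label{sublevel}
Let $P$ be a polynomial of degree at most $m$, let $j\ge1$, and let $a,b>0$. The set where $|P|\le a$ and $|P^{(j)}|\ge b$ has area at most $\pi m^3(a/b)^{2/j}$.
\end{lemma}

\begin{proof}
We may assume that $P$ is not constant. The ratio $P^{(j)}/P$ is a sum of at most $m^j$ products, each of $j$ factors $1/(x-z)$ with $z$ a root of $P$. So every point of the set lies within $m(a/b)^{1/j}$ of a root.
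\end{proof}

\begin{lemma}\label{negativepower}
For each $m\ge1$ there is a constant $C$ such that every nonzero binary form $G$ of degree $m$ satisfies
$$\int_\Delta|G(x)|^{-s}\,d^2x\le C\,|G|_\Delta^{-s}\qquad\text{for }0\le s\le1/m .$$
\end{lemma}

\begin{proof}
Write $G=\kappa\,l_1\cdots l_m$, where each linear form $l_k$ has largest coefficient of modulus $1$. Then $|G|_\Delta\le2^m|\kappa|$. On each disc, either $|l_k(x)|\ge1/2$ throughout, or $|l_k(x)|\ge|x-z|/2$ for some $z$. So the integrals of $|l_k|^{-ms}$ are bounded by an absolute constant. H\"older's inequality completes the proof.
\end{proof}

\section{Construction of the Invariant}

Extend $D$ to a weighted homogeneous polynomial on $\C^r$. For $t\in W$, the composition $D\circ t$ is then a binary form of degree $2\delta$. Let $J_1\subset\C[W]$ be the ideal generated by its coefficients, and let $J_2$ be the ideal of the closed set of points that are not stable. Both ideals are homogeneous and are preserved by $SL_2$.

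The orbit of $t^0$ is closed, and is disjoint from the zero set of $J_1\cap J_2$. So some element of $J_1\cap J_2$ equals $1$ on this orbit. Apply the Reynolds operator to it, and let $E$ be a homogeneous component of the result with $E(t^0)\ne0$. Then $E$ is an invariant in $J_1\cap J_2$. It has positive degree, because $0$ is not stable. This proves part (i) of Lemma \ref{key}.

\section{Proof of the Main Estimate}

Fix a compact set $K\subset Q(A)$ of semistable points. Below, $t$ lies in $K$ and $E(t)\ne0$, and the constants $C$ do not depend on $t$. We use freely that $|E(t)|$ is bounded on $K$, and that $\|t(x)\|$ is bounded on $K\times\Delta$.

\subsection*{Measuring stability}

Put
$$\alpha(t)=\min_{x\in\Delta}\ \max_{i,\ 0\le j\le w_i}|t_i^{(j)}(x)|,\qquad\beta(t)=\min_{x\in\Delta}\ \max_{i,\ 0\le j<w_i}|t_i^{(j)}(x)| .$$
The function $\alpha$ is continuous, and is positive at semistable points. So it is bounded below on $K$ by a positive constant. We claim that
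\begin{equation}\label{Ebounds}
|E(t)|\le C\,|D\circ t|_\Delta,\qquad|E(t)|\le C\min(1,\beta(t)).
\end{equation}
The first inequality holds because $E\in J_1$. For the second, take a point $x$ at which the minimum defining $\beta(t)$ is attained. Subtract from each $t_i$ its Taylor polynomial of degree $w_i-1$ at $x$. The result is a point $t'\in W$ that is not stable, and whose coefficients differ from those of $t$ by at most $C\beta(t)$. We have $E(t')=0$, and $E$ is Lipschitz on bounded sets. This proves the claim.

\subsection*{The area of sublevel sets}

For $0<\rho\le1$, let $V(\rho)$ be the area of $\{x\in\Delta:\|t(x)\|\le\rho\}$. For $0<b\le1$ and $0\le j\le w_i$, put
$$S_{ij}(b)=\{x\in\Delta:\ |t_i(x)|\le\rho^{w_i},\ |t_i^{(j)}(x)|\ge b\}.$$
If $j\ge1$, this set has area at most $Cb^{-2}\rho^{2w_i/j}$, by Lemma \ref{sublevel}. If $j=0$, it is empty unless $b\le\rho$, so its area is at most $2\pi b^{-3}\rho^3$. Put $\eta=1/\max_iw_i$. In all cases the area is at most $Cb^{-3}\rho^2$, and for $j<w_i$ it is at most $Cb^{-3}\rho^{2+\eta}$.

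The set $\{\|t(x)\|\le\rho\}$ is covered by the sets $S_{ij}(\min(1,\alpha(t)))$ with $j\le w_i$. It is also covered by the sets $S_{ij}(\min(1,\beta(t)))$ with $j<w_i$. Using (\ref{Ebounds}), we obtain
$$V(\rho)\le C\rho^2,\qquad V(\rho)\le C|E(t)|^{-3}\rho^{2+\eta}.$$
Fix $0<\gamma<1$. A weighted geometric mean of these two bounds gives
$$V(\rho)\le C|E(t)|^{-3\gamma}\rho^{2+\gamma\eta}.$$
Put $p=2+\gamma\eta/2$. Summing over the dyadic ranges of $\|t(x)\|$, we find
\begin{equation}\label{Lp}
\int_\Delta\|t(x)\|^{-p}\,d^2x\le2\pi+\sum_{k\ge0}2^{(k+1)p}\,V(2^{-k})\le C|E(t)|^{-3\gamma}.
\end{equation}
From here on the constants may depend on $\gamma$.

\subsection*{Conclusion}

Let $p'=p/(p-2)$, and choose $0<s\le\gamma$ with $p's\le1/(2\delta)$. By (\ref{tame}) and homogeneity, wherever $D(t(x))\ne0$ we have
\begin{align*}
h(t(x))&\le C\|t(x)\|^{-2+\delta s}|D(t(x))|^{-s}\le C\|t(x)\|^{-2}|D(t(x))|^{-s},\\
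h(t(x))^{-1}&\le C\|t(x)\|^{2+\delta s}|D(t(x))|^{-s}\le C|D(t(x))|^{-s}.
\end{align*}
Apply H\"older's inequality to the first line, and then use (\ref{Lp}), Lemma \ref{negativepower} and (\ref{Ebounds}). This gives
$$H(t)\le C\Big(\int_\Delta\|t(x)\|^{-p}\Big)^{2/p}\Big(\int_\Delta|D(t(x))|^{-p's}\Big)^{1/p'}\le C|E(t)|^{-4\gamma}.$$
The Cauchy--Schwarz inequality and the second line give, in the same way,
$$(2\pi)^2\le H(t)\int_\Delta h(t(x))^{-1}\,d^2x\le C\,H(t)\,|E(t)|^{-\gamma}.$$
Since $\gamma$ may be taken arbitrarily small, these two inequalities prove part (ii) of Lemma \ref{key}. \qed

\end{document}
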